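\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Fredholm modules over categories: one identity for periodicity and homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balodi and Banerjee, extending work of Connes, showed that a finitely summable Fredholm module over a small linear category has a Chern character in cyclic cohomology which is compatible with periodicity and invariant under homotopy. We obtain the cocycle property, periodicity and homotopy invariance by making three substitutions in a single elementary identity. The argument stays inside the cyclic complex and gives explicit coboundaries. It requires only boundedness of the Schatten norms along a homotopy, rather than continuity in the Schatten class. An example shows that this boundedness cannot be omitted.
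\end{abstract}

\medskip
{\bf MSC(2020) Subject Classification:} 18E05, 19D55, 47A53, 58B34

\medskip
{\bf Keywords:} Linear categories, Fredholm modules, cyclic cohomology, Chern character

\section{Introduction}

In \cite{C1}, Connes attached to a $p$-summable Fredholm module over an algebra a sequence of cyclic cocycles $\phi^{2m}$, one for each $2m\geq p-1$. He proved that consecutive terms are related by the periodicity operator $S$, and that their classes are eventually invariant under differentiable homotopies. Balodi and Banerjee \cite{BB} carried this theory over to a small $\mathbb C$-linear category $\mathcal C$. Their main result has three parts: $\phi^{2m}$ is a cyclic cocycle on $\mathcal C$ \cite[Theorem 6.4]{BB}, it satisfies
\begin{equation}\label{per}
S(\phi^{2m})=-(m+1)\phi^{2m+2}\qquad\text{in }H^{2m+2}_\lambda(\mathcal C)
\end{equation}
\cite[Theorem 7.3]{BB}, and for even $p$ the class of $\phi^{p+2}$ is homotopy invariant \cite[Theorem 8.6]{BB}.

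\smallskip
In both papers, each part has its own proof. The first uses closed graded traces on differential graded algebras or semicategories. The second is a face-by-face computation of a coboundary. The third depends on the second, on Connes' operator $B$, and on the formula $SB\psi=n(n+1)b\psi$, whose proof is a further substantial computation. There are also treatments for algebras in the $(b,B)$-bicomplex or the $X$-complex (see, for instance, \cite{C2}, \cite{Go}, \cite{Ka}, \cite{Pe}). To recover the statements above from these, one has to compare those complexes with the cyclic complex and identify $S$ under the comparison.

\smallskip
The purpose of this paper is to prove the three parts together, directly from the definitions. After fixing conventions in Section 2, we describe a Fredholm module in Section 3 by two functors $\alpha$, $\beta$, and put $a=(\alpha+\beta)/2$, $q=(\alpha-\beta)/2$. Let $\tr{u_0\cdots u_n}$ denote the cochain $\Tr(u_0(f^0)\cdots u_n(f^n))$ and let $N$ be cyclic symmetrization. Then $\phi^{2m}$ is a multiple of $\tr{q^{2m+1}}$, and the Leibniz rule gives
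\begin{equation}\label{one}
bN\tr{uq^k}=N\tr{(\nabla u)q^k},\qquad (\nabla u)(f,g):=u(fg)-a(f)u(g)-u(f)a(g).
\end{equation}
Taking $u=q$ shows that $\phi^{2m}$ is a cocycle (Theorem \ref{cocycle}). In Section 4, we take $u=a$ and obtain \eqref{per} (Theorem \ref{period}). In Section 5, we take $u=da/dt$ and obtain homotopy invariance (Theorem \ref{homotopy}), under weaker hypotheses than those of \cite[Theorem 8.6]{BB} and independently of periodicity. These proofs do not use the operator $B$, Connes' exact sequence, Morita invariance, or the descriptions of cocycles and coboundaries developed in the first half of \cite{BB}.

\smallskip
One statement of \cite{BB} needs a correction. Theorem 8.7 there is presented as a special case of Theorem 8.6, but its hypotheses contain no control on the Schatten norms along the path. We prove it when these norms are bounded (Corollary \ref{smooth}), and show in Section 6 that it is false if read with no such condition. Section 6 serves only this purpose; the proof of the main result is complete at the end of Section 5.

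\smallskip
The tools we use have known sources. The passage to a pair $(\alpha,\beta)$ occurs in \cite{C1} and \cite{BB}, and is the basis of Cuntz's quasihomomorphisms \cite{Cu}. The product rules for $a$ and $q$, and the expression of cyclic cocycles as traces of products of $q$'s, go back to Cuntz \cite{Cu}, Connes and Cuntz \cite{CC} and Cuntz and Quillen \cite{CQ}. The closest work in method is that of Quillen \cite{Q}, from which we take the idea of multiplying operator-valued cochains and treating a linear map as a connection. In that language $\alpha$ and $\beta$ are flat, and Section 5 is an analogue of the rigidity of secondary classes of flat bundles \cite{CS}. Our contribution is the reduction of all three statements to \eqref{one}, together with the example in Section 6.

\medskip
\textbf{Notations:} We fix a small $\mathbb C$-linear category $\mathcal C$ and a real number $p\geq 1$. Functors are linear, Hilbert spaces are separable and tensor products of algebras are algebraic. We write $\mathcal B^p$ for the Schatten class, $\|\cdot\|_p$ for its norm and $\epsilon$ for the grading operator. Theorem numbers in \cite{BB} refer to the arXiv version.

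\section{Preliminaries on cyclic cochains and Fredholm modules}

An $n$-cochain on $\mathcal C$ is a linear form on
\[
CN_n(\mathcal C)=\bigoplus_{X_0,\dots,X_n} Hom(X_1,X_0)\otimes Hom(X_2,X_1)\otimes\dots\otimes Hom(X_0,X_n).
\]
For an $n$-cochain $\phi$, we set
\begin{align*}
(b'\phi)(f^0,\dots,f^{n+1})&=\textstyle\sum_{i=0}^n(-1)^i\phi(f^0,\dots,f^if^{i+1},\dots,f^{n+1}),\\
(b\phi)(f^0,\dots,f^{n+1})&=(b'\phi)(f^0,\dots,f^{n+1})+(-1)^{n+1}\phi(f^{n+1}f^0,f^1,\dots,f^n),\\
(\lambda\phi)(f^0,\dots,f^n)&=(-1)^n\phi(f^n,f^0,\dots,f^{n-1}),\qquad N\phi=(1+\lambda+\dots+\lambda^n)\phi.
\end{align*}
We need only the standard relations
\begin{equation}\label{bN}
(1-\lambda)N=N(1-\lambda)=0,\qquad bN=Nb'.
\end{equation}
The first follows from $\lambda^{n+1}=1$. For the second, note that if $\delta$ is the $0$-th term of $b$, then the $i$-th term, with its sign, is $\lambda^{-i}\delta\lambda^i$. Hence both sides equal $N\delta N$.

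\smallskip
Cochains fixed by $\lambda$ are called cyclic. They form a complex under $b$, with cohomology $H^\bullet_\lambda(\mathcal C)$. This complex is the linear dual of $CN_\bullet(\mathcal C)/(1-\lambda)$, whose cycles we call cyclic cycles. As we work over a field, a cyclic cocycle is a coboundary if and only if it vanishes on all cyclic cycles.

\smallskip
We use three elementary facts about Schatten classes (see \cite[Chapters 2 and 3]{Si}).
\begin{itemize}
\item[(S1)] A product of bounded operators, at least $p$ of which lie in $\mathcal B^p$, is of trace class. Its trace is unchanged by cyclic permutation of the factors. The product of $n$ operators in $\mathcal B^n$ depends continuously on them, as an element of $\mathcal B^1$.
\item[(S2)] For $r>p$, we have $\|T\|_r^r\leq\|T\|^{r-p}\|T\|_p^p$.
\item[(S3)] If $T_h\to T$ strongly with bounded norms and $K_h\to K$ in $\mathcal B^1$, then $\Tr(T_hK_h)\to\Tr(TK)$.
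\end{itemize}
Here (S1) comes from H\"older's inequality, (S2) holds because singular values are at most $\|T\|$, and (S3) follows by approximating $K$ with operators of finite rank.

\begin{definition} (see \cite[Section 6]{BB})
A $p$-summable even Fredholm module $(\rho,\mathcal F)$ over $\mathcal C$ consists of a functor $\rho$ from $\mathcal C$ to $\mathbb Z_2$-graded Hilbert spaces and even bounded operators, and odd bounded operators $\mathcal F_X$ on $\rho(X)$ with $\mathcal F_X^2=1$, such that
\[
[\mathcal F,f]:=\mathcal F_Y\rho(f)-\rho(f)\mathcal F_X\in\mathcal B^p\qquad\text{for all }f:X\longrightarrow Y.
\]
For $2m\geq p-1$, its $2m$-dimensional character is the cochain
\[
\phi^{2m}(f^0,\dots,f^{2m})=\Tr_s\big(\rho(f^0)[\mathcal F,f^1]\cdots[\mathcal F,f^{2m}]\big),\qquad
\Tr_s(T):=\tfrac12\Tr(\epsilon\mathcal F[\mathcal F,T]).
\]
\end{definition}

\section{Words, traces and the Chern character}

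Let $(\rho,\mathcal F)$ be a $p$-summable even Fredholm module. With respect to the grading, write $\rho=\diag(\rho^+,\rho^-)$ and $\mathcal F_X=\left(\begin{smallmatrix}0&Q_X\\P_X&0\end{smallmatrix}\right)$, so that $P_X=Q_X^{-1}$. We define two functors, both sending $X$ to $\rho^+(X)$, by
\begin{equation}\label{ab}
\alpha(f)=\rho^+(f),\qquad \beta(f)=Q_Y\rho^-(f)P_X\qquad (f:X\longrightarrow Y).
\end{equation}
Put $a=(\alpha+\beta)/2$ and $q=(\alpha-\beta)/2$. Since $a+q$ and $a-q$ preserve composition, we have
\begin{equation}\label{rules}
a(fg)=a(f)a(g)+q(f)q(g),\qquad q(fg)=a(f)q(g)+q(f)a(g).
\end{equation}
Conjugation by $\diag(1,Q_X)$ preserves gradings, traces and Schatten classes. We may therefore assume that $\rho=\diag(\alpha,\beta)$ and $\mathcal F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let operators between the spaces $\rho^+(X)$ act diagonally, so that they commute with $\epsilon$ and $\mathcal F$. The matrix $\Gamma=\mathcal F\epsilon$ satisfies $\Gamma^2=-1$ and $\Gamma\epsilon=-\epsilon\Gamma$, and we have
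\begin{equation}\label{dict}
\rho(f)=a(f)+\epsilon q(f),\qquad [\mathcal F,f]=2\Gamma q(f),\qquad \Tr_s(x+\epsilon y)=2\Tr(y)
\end{equation}
for operators $x$, $y$ on $\rho^+(X)$ with $y$ of trace class. In particular, $q(f)\in\mathcal B^p$.

\smallskip
By a \emph{letter} we mean a rule $u$ which assigns to each $f:X\longrightarrow Y$, linearly in $f$, a bounded operator $u(f):\rho^+(X)\longrightarrow\rho^+(Y)$. A \emph{word} $v=u_0\cdots u_n$, of length $|v|=n+1$, is the multilinear map
\[
(f^0,\dots,f^n)\longmapsto u_0(f^0)\cdots u_n(f^n)
\]
on composable strings of morphisms. Words are multiplied by concatenation. If $v$ is a multilinear map with trace class values, we let $\tr v$ be the cochain $\Tr\circ v$. By (S1), this applies to any word in which $q$ occurs at least $p$ times, and for such a word
\begin{equation}\label{rot}
\lambda\tr{u_0u_1\cdots u_n}=(-1)^n\tr{u_1\cdots u_nu_0}.
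\end{equation}
The formula defining $b'$ makes sense for operator-valued maps, and we set
\[
\nabla v:=b'v-\big(av-(-1)^{|v|}va\big).
\]
The relations \eqref{rules} say that $b'a=a^2+q^2$ and $b'q=aq+qa$, or equivalently
\begin{equation}\label{nab}
\nabla a=q^2-a^2,\qquad \nabla q=0.
\end{equation}

\begin{prop}\label{key}
Let $u$ be a letter and $k\geq0$. If $q$ occurs at least $p$ times in the word $uq^k$, then
\[
bN\tr{uq^k}=N\tr{(\nabla u)q^k}.
\]
\end{prop}
\begin{proof}
Both $b'$ and the graded commutator with $a$ obey the Leibniz rule $D(vw)=(Dv)w+(-1)^{|v|}v(Dw)$, and hence so does $\nabla$. As $\nabla q=0$, the word $v=uq^k$ satisfies $\nabla v=(\nabla u)q^k$. By \eqref{rot}, we have $\tr{\nabla v}=b'\tr v-(1-\lambda)\tr{av}$. Now apply $N$ and use \eqref{bN}.
\end{proof}

\begin{theorem}\label{cocycle}
Let $(\rho,\mathcal F)$ be a $p$-summable even Fredholm module over $\mathcal C$ and let $2m\geq p-1$. Then
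\begin{equation}\label{char}
\phi^{2m}=2(-4)^m\tr{q^{2m+1}},
\end{equation}
and $\phi^{2m}$ is a cyclic cocycle.
\end{theorem}
\begin{proof}
We have $(a+\epsilon q)(2\Gamma q)^{2m}=(-4)^m(aq^{2m}+\epsilon q^{2m+1})$, so \eqref{dict} gives \eqref{char}. This cochain is cyclic by \eqref{rot}. Proposition \ref{key} with $u=q$ gives $(2m+1)\,b\tr{q^{2m+1}}=bN\tr{q^{2m+1}}=0$.
\end{proof}

The class of $\phi^{2m}$ in $H^{2m}_\lambda(\mathcal C)$ is the Chern character $ch^{2m}(\rho,\mathcal F)$.

\section{The Chern character and the periodicity operator}

In \cite{C1} and \cite{BB}, the operator $S$ is the cup product with the cyclic $2$-cocycle $\psi$ on $\mathbb C$ given by $\psi(e,e,e)=1$, where $e$ is the unit of $\mathbb C$. We first unwind this definition. The universal forms on $\mathcal C$ are generated by the morphisms $f$ and by symbols $df$ of degree $1$, linear in $f$, subject to $d(fg)=(df)g+f\,dg$. A cyclic $n$-cocycle $\phi$ determines a functional $\hat\phi$ on $n$-forms with equal source and target, by
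\[
\hat\phi(f^0df^1\cdots df^n)=\phi(f^0,\dots,f^n),\qquad \hat\phi(df^1\cdots df^n)=0.
\]
By definition, $(S\phi)(f^0,\dots,f^{n+2})$ is the value of $\hat\phi\otimes\hat\psi$ on the component of bidegree $(n,2)$ of
\[
(f^0\otimes e)(df^1\otimes e+f^1\otimes de)\cdots(df^{n+2}\otimes e+f^{n+2}\otimes de).
\]
From $e^2=e$ we get $e(de)e=0$ and $(de)^2e=e(de)^2$. Thus a term survives only when its two factors $de$ are adjacent, in which case they produce no sign. This gives the familiar formula
\begin{equation}\label{S}
(S\phi)(f^0,\dots,f^{n+2})=\sum_{i=0}^n\hat\phi\big(f^0df^1\cdots df^i\,(f^{i+1}f^{i+2})\,df^{i+3}\cdots df^{n+2}\big).
\end{equation}

\begin{theorem}\label{period}
Let $(\rho,\mathcal F)$ be a $p$-summable even Fredholm module over $\mathcal C$ and let $2m\geq p-1$. Then
\[
S\phi^{2m}+(m+1)\phi^{2m+2}=-2(-4)^m\,bN\tr{aq^{2m+1}}.
\]
In particular, $S\phi^{2m}=-(m+1)\phi^{2m+2}$ in $H^{2m+2}_\lambda(\mathcal C)$.
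\end{theorem}
\begin{proof}
Put $n=2m$. The substitution $f\mapsto\rho(f)$, $df\mapsto[\mathcal F,f]$ respects the relations among forms. When followed by $\Tr_s$ it gives $\hat\phi^{n}$, since $\Tr_s$ vanishes on a product of $n$ commutators by \eqref{dict}. The $i$-th term of \eqref{S} is therefore obtained by applying $\Tr_s$ to
\[
(a+\epsilon q)(2\Gamma q)^i(a+\epsilon q)^2(2\Gamma q)^{n-i}=(-4)^m(a+\epsilon q)\,q^i\,\big(a+(-1)^i\epsilon q\big)^2\,q^{n-i}.
\]
By \eqref{dict}, only the coefficient of $\epsilon$ matters. Apart from the factor $(-4)^m$, it is
\[
q^{n+3}+q^{i+1}a^2q^{n-i}+(-1)^i\big(aq^iaq^{n+1-i}+aq^{i+1}aq^{n-i}\big).
\]
When we sum over $0\leq i\leq n$, the signed terms telescope to $a^2q^{n+1}+aq^{n+1}a$. These two words and the $n+1$ words $q^{i+1}a^2q^{n-i}$ are exactly the $n+3$ rotations of $a^2q^{n+1}$. As $n$ is even, \eqref{rot} gives
\[
S\phi^n=2(-4)^m\big((n+1)\tr{q^{n+3}}+N\tr{a^2q^{n+1}}\big).
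\]
By \eqref{nab}, Proposition \ref{key} with $u=a$ reads
\[
bN\tr{aq^{n+1}}=(n+3)\tr{q^{n+3}}-N\tr{a^2q^{n+1}}.
\]
Hence $S\phi^n+2(-4)^m\,bN\tr{aq^{n+1}}=2(-4)^m(4m+4)\tr{q^{n+3}}$, which is $-(m+1)\phi^{n+2}$ by \eqref{char}.
\end{proof}

\section{Invariance of the Chern character under homotopy}

We now consider a family $\{(\rho_t,\mathcal F_t)\}_{t\in[0,1]}$ of $p$-summable even Fredholm modules over $\mathcal C$ whose graded Hilbert spaces $\rho_t(X)$ do not depend on $t$. A subscript $t$ marks the objects of Section 3 attached to $(\rho_t,\mathcal F_t)$. A path of operators $T_t$ is strongly $C^1$ if $T_t\xi$ is $C^1$ for every vector $\xi$. It is piecewise strongly $C^1$ if this holds on each closed interval of a finite subdivision of $[0,1]$. By the uniform boundedness principle, such a path is Lipschitz in operator norm and has a bounded strong right derivative $\dot T_t$ at every $t<1$.

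\begin{theorem}\label{homotopy}
Suppose that for every morphism $f$ of $\mathcal C$:

\smallskip
(1) $\sup_t\|\alpha_t(f)-\beta_t(f)\|_p<\infty$;

\smallskip
(2) the paths $\alpha_t(f)=\rho_t^+(f)$ and $\beta_t(f)=Q_t\rho^-_t(f)P_t$ are piecewise strongly $C^1$.

\smallskip
\noindent Then $ch^{2m}(\rho_t,\mathcal F_t)\in H_\lambda^{2m}(\mathcal C)$ is independent of $t$ for every $2m\geq p+1$. In particular, this holds for $ch^{p+2}$ when $p$ is an even integer.
\end{theorem}
\begin{proof}
Put $n=2m$. Each path $q_t(f)$ is continuous in norm and bounded in $\mathcal B^p$, so it is continuous in $\mathcal B^n$ by (S2). By (S1), a product of $n$ such paths is continuous in $\mathcal B^1$. It follows that $\tr{q_t^{n+1}}$ is continuous in $t$ on each chain. It also follows, by (S3), that on each chain
\[
\frac{\tr{q_{t+h}^{n+1}}-\tr{q_t^{n+1}}}{h}=\sum_{j=0}^n\Big\langle q_t^{\,j}\,\frac{q_{t+h}-q_t}{h}\,q_{t+h}^{\,n-j}\Big\rangle\ \longrightarrow\ \sum_{j=0}^n\tr{q_t^{\,j}\,\dot q_t\,q_t^{\,n-j}}=N\tr{\dot q_tq_t^n}\qquad(h\downarrow0).
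\]
Differentiating $b'a_t=a_t^2+q_t^2$ gives $\nabla_t\dot a_t=\dot q_tq_t+q_t\dot q_t$. Since $n-1\geq p$, we may take $u=\dot a_t$ in Proposition \ref{key}. Using \eqref{rot}, we get
\[
bN\tr{\dot a_tq_t^{n-1}}=N\tr{\dot q_tq_t^n}+N\tr{q_t\dot q_tq_t^{n-1}}=2N\tr{\dot q_tq_t^n}.
\]
By \eqref{char}, the right derivative of the character is thus the cyclic coboundary
\begin{equation}
\dot\phi_t^{\,2m}=(-4)^m\,bN\tr{\dot a_tq_t^{2m-1}}.
\end{equation}
For any cyclic cycle $z$, the continuous function $t\mapsto\phi^{2m}_t(z)$ has right derivative zero at every $t<1$, and is therefore constant. Hence $\phi_t^{2m}-\phi_0^{2m}$ vanishes on all cyclic cycles and is a coboundary.
\end{proof}

In \cite[Theorem 8.6]{BB}, the hypotheses are (2) and the continuity of $t\mapsto\alpha_t(f)-\beta_t(f)$ in $\mathcal B^p$. The latter implies (1), so that theorem is contained in Theorem \ref{homotopy}.

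\begin{corollary}\label{smooth}
Suppose that all the paths $\rho_t(f)$ and $\mathcal F_t(X)$ are strongly $C^1$, and that $\sup_t\|[\mathcal F_t,\rho_t(f)]\|_p<\infty$ for every $f$. Then $ch^{2m}(\rho_t,\mathcal F_t)$ is independent of $t$ for every $2m\geq p+1$.
\end{corollary}
\begin{proof}
Products of strongly $C^1$ paths are strongly $C^1$, which gives (2). We have $\alpha_t(f)-\beta_t(f)=Q_t\big(P_t\rho_t^+(f)-\rho_t^-(f)P_t\big)$. The first factor is bounded in norm and the second is a block of $[\mathcal F_t,\rho_t(f)]$, which gives (1).
\end{proof}

\section{Homotopies with unbounded Schatten norms}

The statement of \cite[Theorem 8.7]{BB} is Corollary \ref{smooth} for $2m=p+2$, without the bound on the Schatten norms. We now show that this fails, already for a category with one object. Nothing in this section is needed for the preceding ones.

\smallskip
For a complex algebra $R$, possibly without unit, let $R^+$ be its unitization and $HC_\bullet(R)$ the homology of $R^{\otimes(\bullet+1)}/(1-\lambda)$. For an idempotent $E\in R$, let $c_{2m}(E)\in HC_{2m}(R)$ be the class of the cycle $(E,\dots,E)$. We quote two results.
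\begin{itemize}
\item[(H1)] (Wodzicki \cite{W}) Let $I\subseteq R$ be an ideal which is $H$-unital, i.e., the complex $(I^{\otimes(\bullet+1)},b')$ is acyclic. Then there is a long exact sequence
\[
\cdots\longrightarrow HC_{n+1}(R/I)\longrightarrow HC_n(I)\longrightarrow HC_n(R)\longrightarrow HC_n(R/I)\longrightarrow\cdots
\]
\item[(H2)] (see \cite[\S\S 2.2, 4.2]{L}) For unital algebras, there is an exact sequence $HH_n(R)\to HC_n(R)\to HC_{n-2}(R)$, and the Alexander--Whitney map is an isomorphism $HH_\bullet(R\otimes R')\cong HH_\bullet(R)\otimes HH_\bullet(R')$.
\end{itemize}
The maps in (H2) are defined using only face maps and cyclic operators, so they are natural even for homomorphisms that do not preserve units. We say that $R$ has local units if each finite subset is fixed by left multiplication by some $u\in R$. Such an algebra is $H$-unital, since any $b'$-cycle $w$ equals $b'(u\otimes w)$ for a suitable $u$.

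\begin{lemma}\label{kill}
Let $L$ be an algebra with local units and let $E\in L$ be an idempotent which is a commutator. Then $c_{2m}(E^{\otimes(m+1)})=0$ in $HC_{2m}(L^{\otimes(m+1)})$.
\end{lemma}
\begin{proof}
Consider the homomorphisms $j_k:(L^+)^{\otimes k}\longrightarrow(L^+)^{\otimes(k+1)}$, $x\mapsto x\otimes E$, for $k\geq 0$. The map $j_0$ is zero on Hochschild homology, because $HH_\bullet(\mathbb C)$ lies in degree $0$ and $E$ is a commutator. By (H2), the same holds for every $j_k=id\otimes j_0$.

We claim that a composite of $m+1$ consecutive maps $j_k$ is zero on $HC_{2m}$. Indeed, by induction on $m$, the first $m$ maps carry any class to one whose image in $HC_{2m-2}$ is zero. That class comes from $HH_{2m}$, and the last map kills it. Applying the claim to $c_{2m}(1)\in HC_{2m}(\mathbb C)$, we see that $c_{2m}(E^{\otimes(m+1)})$ vanishes over $(L^+)^{\otimes(m+1)}$.

Finally, $L^{\otimes(m+1)}\subseteq(L^+)^{\otimes(m+1)}$ is a composite of inclusions of the form $L\otimes R\subseteq L^+\otimes R$, where $R$ is a tensor product of copies of $L$ and $L^+$. Each is the inclusion of an ideal with local units whose quotient map splits, so it is injective on $HC_\bullet$ by (H1).
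\end{proof}

Let $M_r\subseteq\mathcal B(\ell^2)$ be the matrices supported on the first $r$ basis vectors, with unit $1_r$. Let $J$ be the algebra of norm-$C^1$ maps $x:[1,\infty)\longrightarrow\mathcal B(\ell^2)$ such that $x$ and $x'$ are bounded in norm and each bounded interval is mapped into some $M_r$. Writing $s$ for the variable, we consider the ideal
\[
I=\bigcup_{\delta>0}\exp(-\delta s)J
\]
and the constant idempotent $E=1_1\in J$.

\begin{lemma}\label{lift}
For every $m\geq0$, the class $c_{2m}(E)\in HC_{2m}(J)$ comes from $HC_{2m}(I)$.
\end{lemma}
\begin{proof}
Choose a smooth real function $\chi$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\chi(s-k)=1$. In particular, $\chi(0)=1$. The elements $u(s)=\sum_k\chi(s-k)1_{r_k}$, with the $r_k$ sufficiently large, are local units for $J$, and hence for $L=J/I$.

Next, $I$ is $H$-unital. Any $b'$-cycle over $I$ can be written as $w=\sum_i g^2x_i\otimes y_i$ with $g=\exp(-\delta s)$ and $x_i\in J$. Multiplication of the first factor by $g$ is injective and commutes with $b'$, so $w_1=\sum_i gx_i\otimes y_i$ is also a cycle. If $ux_i=x_i$ for all $i$, then $w=b'(gu\otimes w_1)$.

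Now let $V$ be the unilateral shift, and put $h=\exp(-s)$ and $D=\diag(\chi(kh))_{k\geq0}$. Then $D$, $VD$ and $DV^*$ lie in $J$. With $\theta=\chi^2$, we have
\[
[DV^*,VD]=D^2-VD^2V^*=E+\diag\big(0,\ \theta(h)-\theta(0),\ \theta(2h)-\theta(h),\ \dots\big).
\]
Since $\theta(y)$ and $y\theta'(y)$ are Lipschitz, the last summand and its $s$-derivative have norm $O(h)$. This summand therefore lies in $I$, and $E$ is a commutator in $L$.

Identify the Hilbert tensor power $(\ell^2)^{\otimes(m+1)}$ with $\ell^2$ by a bijection of standard bases which matches the initial vectors. The pointwise tensor product is then a homomorphism $J^{\otimes(m+1)}\longrightarrow J$. It descends to $L^{\otimes(m+1)}\longrightarrow L$ and sends $E^{\otimes(m+1)}$ to $E$. By Lemma \ref{kill}, $c_{2m}(E)=0$ in $HC_{2m}(L)$, and (H1) finishes the proof.
\end{proof}

\begin{theorem}\label{example}
There is a family $\{(\rho_t,\mathcal F)\}_{t\in[0,1]}$ of even Fredholm modules over $I^+$, on $\ell^2\oplus\ell^2$ with $\mathcal F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, such that every path $\rho_t(x)$ is $C^1$ in norm, every $[\mathcal F,\rho_t(x)]$ has finite rank, and
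\[
ch^{2m}(\rho_0,\mathcal F)=0\neq ch^{2m}(\rho_1,\mathcal F)\qquad\text{for all }m\geq0.
\]
\end{theorem}
\begin{proof}
For $x\in I$ and $\mu\in\mathbb C$, put $\rho_t(x+\mu)=\diag(x(1/t)+\mu,\ \mu)$, where $x(\infty):=0$. This path is $C^1$ in norm on all of $[0,1]$, because $x$ and $x'$ decay exponentially. The commutators with $\mathcal F$ have finite rank and vanish at $t=0$. In particular, $\phi^{2m}_0=0$.

The formula $\tau(x^0,\dots,x^{2m})=\Tr\big(x^0(1)\cdots x^{2m}(1)\big)$ defines a cyclic cocycle on $J$ whose value on $c_{2m}(E)$ is $1$. By Lemma \ref{lift}, there is a cyclic cycle $z$ over $I$ with $\tau(z)=1$. By \eqref{char}, $\phi_1^{2m}$ agrees with $(-1)^m\tau$ on $I$. Hence $\phi_1^{2m}(z)\neq0$, and $\phi_1^{2m}$ is not a coboundary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Balodi and A.~Banerjee, \emph{Fredholm modules over categories, Connes periodicity and classes in cyclic cohomology}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 617--652; arXiv:2105.11736.

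\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Geometry and Topology, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem{C1} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem{C2} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CC} A.~Connes and J.~Cuntz, \emph{Quasi homomorphismes, cohomologie cyclique et positivit\'e}, Comm. Math. Phys. \textbf{114} (1988), 515--526.

\bibitem{Cu} J.~Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1} (1987), 31--51.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{Go} A.~Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, arXiv:math/9806156.

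\bibitem{Ka} J.~Kaad, \emph{Invariance results for pairings with algebraic $K$-theory}, arXiv:1002.0053.

\bibitem{L} J.-L.~Loday, \emph{Cyclic Homology}, 2nd ed., Grundlehren Math. Wiss. \textbf{301}, Springer, 1998.

\bibitem{Pe} D.~Perrot, \emph{Secondary invariants for Fr\'echet algebras and quasihomomorphisms}, arXiv:0804.1042.

\bibitem{Q} D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Math. Surveys Monogr. \textbf{120}, Amer. Math. Soc., 2005.

\bibitem{W} M.~Wodzicki, \emph{Excision in cyclic homology and in rational algebraic $K$-theory}, Ann. of Math. \textbf{129} (1989), 591--639.

\end{thebibliography}

\end{document}
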